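# A short proof of the Dai–Li theorem on maximal harmonic metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai and Li proved that if a generically regular nilpotent Higgs bundle has a harmonic metric, then its graded Higgs bundle has a maximal one. We give a short proof, valid on any Riemann surface. The maximal metric is a pointwise supremum of subsolutions. One explicit barrier shows that the supremum is finite, and one linear scalar Dirichlet problem on a disc shows that it is a solution. We also determine exactly in what sense the maximal metric is unique.

## 1. Introduction

### The theorem

Let $X$ be a connected Riemann surface. Let $(E,\theta)$ be a Higgs bundle of rank $n\ge2$ on $X$ that is *generically regular nilpotent*: $\theta^n=0$ and $\theta^{n-1}\not\equiv0$. A Hermitian metric $h$ is *harmonic* if $F(\nabla_h)+[\theta,\theta^{*_h}]=0$.

The sheaves $G_k=\ker\theta^{n-k}$ define a full flag of subbundles $E=G_0\supset\dots\supset G_n=0$. Put $L_k=G_{k-1}/G_k$. For $1\le k\le n-1$, the Higgs field induces holomorphic maps $\gamma_k:L_k\to L_{k+1}\otimes K_X$, none identically zero. The *graded Higgs bundle* is
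$$(E^0,\theta^0)=\Big(\bigoplus L_k,\ \sum\gamma_k\Big).$$
It is again generically regular nilpotent, and it is its own graded bundle. So the following definitions apply to both $E$ and $E^0$.

A metric $h$ identifies $G_{k-1}\cap G_k^\perp$ with $L_k$. This gives metrics $h_k$ on $L_k$ and a smooth isometry
$$\Phi_h:(E,h)\longrightarrow(E^0,\ h_1\oplus\dots\oplus h_n).$$
Write
$$H_k(h)=\det(h|_{G_k})=h_{k+1}\cdots h_n ,$$
a metric on $\det G_k=L_{k+1}\otimes\dots\otimes L_n$. Thus $H_0=\det h$ and $H_n=1$.

A metric on $E^0$ is *diagonal* if the $L_k$ are mutually orthogonal. Diagonal metrics correspond bijectively to tuples $(H_0,\dots,H_{n-1})$. We say that $h$ *weakly dominates* $h'$ if $H_k(h)\ge H_k(h')$ for all $k$. A harmonic metric on $E^0$ is *maximal* if it weakly dominates every harmonic metric on $E^0$ with the same determinant.

**Theorem 1** (Dai–Li [2, Theorem 5.2], which contains their Theorems 1.1 and 1.2). *Suppose that $(E,\theta)$ has a harmonic metric $h$. Then $(E^0,\theta^0)$ has a diagonal harmonic metric $h_{\max}$ with $\det h_{\max}=\det h$ and the following properties.*

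**(a) Maximality.** *The metric $h_{\max}$ weakly dominates every harmonic metric $h'$ on $E$ or on $E^0$, diagonal or not, with $\det h'=\det h$.*

**(b) Strictness.** *For each such $h'$, either $H_k(h_{\max})>H_k(h')$ everywhere for all $1\le k\le n-1$, or $\Phi_{h'}$ is an isomorphism of Higgs bundles carrying $h'$ to $h_{\max}$.*

**(c) Uniqueness.** *The metric $h_{\max}$ is the only diagonal maximal harmonic metric with this determinant. The maximal harmonic metrics with this determinant are exactly the pullbacks of $h_{\max}$ by automorphisms of $(E^0,\theta^0)$ that induce the identity on every graded quotient $L_k$.*

For $h'=h$, the second case of (b) says that $(E,\theta)$ is a complex variation of Hodge structure of type $(1,\dots,1)$ and that $h=h_{\max}$ under $\Phi_h$. This is the exceptional case in [2].

Uniqueness is stated in [2] without the qualification in (c), but the qualification is necessary. On the unit disc, $T=\mathrm{id}+\theta^0(\partial_z)$ is an automorphism as in (c). The metric $T^*h_{\max}$ is harmonic and has the same $H_k$ as $h_{\max}$, yet $L_1$ and $L_2$ are not orthogonal for it.

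### Previous work

In rank two the analytic problem is a prescribed curvature equation. Maximal solutions go back to Ahlfors [1] and Heins [4]; see also Kraus [8]. Kalka and Yang [6] treated essentially positive coefficients. Li–Mochizuki [10] and Miyatake [11] study the related question of complete solutions for cyclic Higgs bundles.

In arbitrary rank, the only proof of Theorem 1 that I know is the one in [2]. It first shows that $h$ gives a subsolution of a Toda system. It then proves weak and strong maximum principles for cooperative systems. It solves nonlinear Dirichlet problems using the sub- and supersolution theorem for systems [10, Proposition 5.2] and a supersolution built from a first eigenfunction. Finally it takes three successive limits: boundary values tending to infinity, an inner exhaustion of each bounded domain, and an exhaustion of $X$.

### What is new

The main contribution is the proof. We keep the standard curvature computation, which is reproved in Section 2, and replace the existence theory by the local argument of Section 3. The proof uses:

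- no existence theorem for a nonlinear equation or for a system;
- no maximum principle beyond the scalar one;
- no boundary blow-up solutions and no exhaustion;
- no hyperbolic metric or auxiliary background metric.

There is a single sequence of approximations. Compact and non-compact surfaces are treated together, whereas the proof in [2] assumes that $X$ is non-compact. Part (c) corrects the uniqueness statement.

The ideas being combined are classical. Taking an envelope is Perron's method, used for conformal metrics by Heins [4] and for monotone systems by Ishii and Koike [5]. The upper bound adapts Ahlfors' argument [1]. The shift $\Delta-\lambda$ comes from monotone iteration [12]. Heins' method, as presented in [9], requires solving the nonlinear Dirichlet problem on discs. Here one linear step suffices, because its result is squeezed between a subsolution and the envelope.

### Conventions and standard facts

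In a local coordinate $z$, put $\Delta=\partial_z\partial_{\bar z}$, and identify a real $2$-form $a\,\sqrt{-1}\,dz\wedge d\bar z$ with its coefficient $a$. Our global equations and inequalities are between $2$-forms, so they do not depend on $z$. A *coordinate disc* is a set $D=\{|z|<1\}$ whose coordinate extends past the closed unit disc. Inequalities and maxima of vectors are taken componentwise.

Besides the Gauss–Codazzi formula, we use only the following facts about linear scalar equations on a disc [3, Theorems 3.5, 3.9, 6.13, 6.17, and Weyl's lemma].

**(L1)** If $\lambda>0$ and $g$ is Lipschitz on $\overline D$, then $(\Delta-\lambda)f=g$ has a solution in $C^2(D)\cap C(\overline D)$ with any prescribed continuous boundary values.

**(L2)** Bounds on $|f|$ and $|\Delta f|$ give interior bounds on $|\nabla f|$. If $f$ is continuous and its distributional Laplacian is in $C^{m,\alpha}_{\rm loc}$, with $0<\alpha<1$, then $f\in C^{m+2,\alpha}_{\rm loc}$.

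**(L3)** If $f\ge0$ is $C^2$ and $\Delta f\le Cf$ for a constant $C\ge0$, then $f>0$ or $f\equiv0$.

## 2. The curvature inequality

For a metric $h$ on $E$ or $E^0$, and for $1\le k\le n-1$, define in local holomorphic frames of the $L_k$
$$a_k(h)=|\gamma_k|^2\frac{h_{k+1}}{h_k}=|\gamma_k|^2\frac{H_k^2}{H_{k-1}H_{k+1}},\qquad c_k(h)=\Delta\log H_k .$$
These are smooth global $2$-forms that depend only on $H_0,\dots,H_{n-1}$. Each $a_k(h)$ is nonnegative and has isolated zeros.

The next lemma is the usual Chern–Weil computation; compare [13] and [2, Proposition 3.1].

**Lemma 2.**

1. *If $h$ is harmonic, then $\det h$ is flat and $c_k(h)\ge a_k(h)$ for all $k$. If equality holds identically for all $k$, then $\Phi_h$ is an isomorphism of Higgs bundles.*
2. *A diagonal metric on $E^0$ with flat determinant and with $c_k=a_k$ for all $k$ is harmonic.*

*Proof.* Write $\theta=\Theta\,dz$ and $F(\nabla_h)=R\,dz\wedge d\bar z$. Hitchin's equation is $-R=[\Theta,\Theta^*]$.

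(1) Taking the trace shows that $\det h$ is flat. Let $\pi_k$ be the orthogonal projection onto $G_k$. The trace of the Gauss–Codazzi formula [7, Chapter I, §6] is
$$\Delta\log H_k=-\operatorname{tr}(\pi_kR)+|\nabla_{\bar z}\pi_k|^2,$$
with the Hilbert–Schmidt norm. Take a local unitary frame with $e_j\in G_{j-1}\cap G_j^\perp$. In this frame $\Theta$ is strictly lower triangular, and $|\Theta_{k+1,k}|^2=a_k(h)$. Since $\operatorname{tr}(\pi_k[\Theta,\Theta^*])=|\pi_k\Theta|^2-|\Theta\pi_k|^2$, we obtain
$$c_k(h)=\sum_{i>k\ge j}|\Theta_{ij}|^2+|\nabla_{\bar z}\pi_k|^2\ \ge\ a_k(h).$$
If equality holds for all $k$, then every $\pi_k$ is holomorphic and $\Theta_{ij}=0$ unless $i=j+1$. So $\Phi_h$ is holomorphic and carries $\theta$ to $\theta^0$.

(2) Put $a_0=a_n=0$. By hypothesis, $\Delta\log H_k=a_k$ for $0\le k\le n$. Both $-R$ and $[\Theta,\Theta^*]$ are diagonal. Their $k$-th entries are $\Delta\log(H_{k-1}/H_k)$ and $a_{k-1}-a_k$, which agree. ∎

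## 3. The greatest subsolution is a solution

Let $a_k\ge0$ and $c_k$ be smooth real $2$-forms on $X$. For $u=(u_1,\dots,u_{n-1})$, with the convention $u_0=u_n=0$, consider the system
$$\Delta u_k=F_k(u):=a_k\,e^{2u_k-u_{k-1}-u_{k+1}}-c_k,\qquad 1\le k\le n-1. \tag{1}$$
A *subsolution* is a $C^2$ map $u$ with $\Delta u_k\ge F_k(u)$ for all $k$.

We use two features of the system. First, $F_k$ is nonincreasing in $u_j$ for $j\ne k$. Second, the weights $w_k=k(n-k)/2$ satisfy
$$w_0=w_n=0,\qquad 2w_k-w_{k-1}-w_{k+1}=1 .$$

**Proposition 3.** *Suppose that each $a_k$ has isolated zeros and that (1) has a subsolution $\underline u$ on $X$. Then (1) has a smooth solution $U$ such that $U\ge u$ for every subsolution $u$ on $X$.*

*Proof.* Let $\mathcal S$ be the set of maps $v:X\to\mathbb R^{n-1}$ that are, near each point, the maximum of finitely many subsolutions defined near that point. This set contains all global subsolutions and is closed under finite maxima. Its members are locally Lipschitz. They also have the following property.

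> **(T)** If $v\in\mathcal S$, $\varphi$ is $C^2$, and $v_k-\varphi$ has a local maximum at $p$, then $\Delta\varphi\ge F_k(v)$ at $p$.

Indeed, near $p$ there is a subsolution $s\le v$ with $s_k(p)=v_k(p)$. Then $s_k-\varphi$ also has a local maximum at $p$, so $\Delta\varphi\ge\Delta s_k\ge F_k(s)\ge F_k(v)$ there.

Define
$$U=\sup_{v\in\mathcal S}v .$$
We must show that $U$ is a smooth solution.

**Step 1: $U$ is locally bounded.** Let $\Omega$ be a relatively compact domain in $X$. Suppose that $\psi\in C^2(\Omega)$ tends to $+\infty$ at $\partial\Omega$ and satisfies
$$w_k\Delta\psi<a_ke^\psi-c_k\qquad\text{for all }k. \tag{2}$$
Then every $v\in\mathcal S$ satisfies
$$v_k\le w_k\psi\quad\text{on }\Omega,\text{ for all }k. \tag{3}$$
To see this, let $t$ be the maximum of $v_k/w_k-\psi$ over $\Omega$ and over $1\le k\le n-1$. It is attained at some point $p$ and index $k$. We have $v_j\le w_j(\psi+t)$ for $0\le j\le n$, with equality at $p$ when $j=k$. Hence $2v_k-v_{k-1}-v_{k+1}\ge\psi+t$ at $p$, and (T) gives
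$$w_k\Delta\psi\ge a_ke^{\psi+t}-c_k\quad\text{at }p.$$
By (2), $t<0$. This proves (3).

Every point of $X$ lies in a coordinate disc $D$ whose boundary contains no zero of any $a_k$. On $D$, take
$$\psi=-2\log\rho+A(1+\rho),\qquad \rho=1-|z|^2, \tag{4}$$
where $A>0$ is a constant. Then $\Delta\psi=2\rho^{-2}-A$ and $e^\psi\ge e^A\rho^{-2}$. So (2) follows from
$$(2w_k-a_ke^A)\,\rho^{-2}+c_k<Aw_k .$$
Fix a collar of $\partial D$ on which all the $a_k$ have a positive lower bound. On the collar, the first term is negative for large $A$. Off the collar, it is bounded above independently of $A$. Since $c_k$ is bounded, the inequality holds for large $A$. Thus $\underline u_k\le U_k\le w_k\psi$ on $D$, and $U$ is locally bounded.

**Step 2: a linear improvement.** Fix a coordinate disc $D$. Choose $M$ such that $|\underline u_k|,|U_k|,|c_k|\le M$ on $\overline D$ for all $k$. Then choose $\lambda>0$ such that
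$$\partial F_k/\partial u_k\le\lambda\quad\text{on }\overline D\times[-M,2M]^{n-1},\text{ for all }k .$$
Given $v\in\mathcal S$ with $v\ge\underline u$, use (L1) to solve the uncoupled linear problems
$$\Delta\tilde v_k=F_k(v)+\lambda(\tilde v_k-v_k)\ \text{ in }D,\qquad \tilde v_k=v_k\ \text{ on }\partial D. \tag{5}$$
We claim that
$$v\le\tilde v\le U\quad\text{on }D. \tag{6}$$

At a positive maximum of $v_k-\tilde v_k$, equation (5) would give $\Delta\tilde v_k<F_k(v)$, contradicting (T). So $\tilde v\ge v$.

Now (5) gives $\Delta\tilde v_k\ge-c_k\ge-M$. Thus $\tilde v_k+M|z|^2$ is subharmonic, with boundary values at most $2M$. So both $v$ and $\tilde v$ take values in $[-M,2M]^{n-1}$. By the choice of $\lambda$ and the monotonicity of $F_k$ in the other variables,
$$F_k(\tilde v)\le F_k(v)+\lambda(\tilde v_k-v_k)=\Delta\tilde v_k .$$
Hence $\tilde v$ is a subsolution on $D$. So is $\tilde v-\varepsilon w$ for each $\varepsilon>0$, since subtracting $\varepsilon w$ lowers every exponent in (1) by $\varepsilon$.

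Near $\partial D$ we have $\tilde v-\varepsilon w<v$. Therefore $\max(v,\tilde v-\varepsilon w)$, extended by $v$ outside $D$, belongs to $\mathcal S$. It follows that $\tilde v-\varepsilon w\le U$ for every $\varepsilon>0$, which proves (6).

**Step 3: $U$ is a solution.** The space $C(\overline D,\mathbb R^{n-1})$ is a separable metric space, so $\mathcal S|_{\overline D}$ has a countable dense subset. Taking successive maxima, starting from $\underline u$, gives $v^j\in\mathcal S$ with $v^j\ge\underline u$ and $v^j\to U$ pointwise on $\overline D$.

By (6), the $\tilde v^j$ are uniformly bounded and also converge pointwise to $U$. By (5), the $\Delta\tilde v^j_k$ are uniformly bounded and converge pointwise to $F_k(U)$. The gradient bound in (L2) shows that $U$ is locally Lipschitz on $D$. Dominated convergence gives $\Delta U_k=F_k(U)$ in the sense of distributions. Repeated use of (L2) now shows that $U$ is smooth on $D$. Since $D$ was arbitrary, the proof is complete. ∎

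## 4. Proof of Theorem 1

Consider (1) with $a_k=a_k(h)$ and $c_k=c_k(h)$. For a metric $h'$ on $E$ or $E^0$ with $\det h'=\det h$, define global functions
$$u_k=\log\frac{H_k(h')}{H_k(h)} .$$
Then $u_0=u_n=0$, and the definitions give
$$c_k(h')-a_k(h')=\Delta u_k-F_k(u). \tag{7}$$

**Existence and (a).** By Lemma 2(1) and (7), every harmonic $h'$ gives a subsolution $u$. In particular, $h$ gives the subsolution $0$. Let $U$ be the solution from Proposition 3, and let $h_{\max}$ be the diagonal metric on $E^0$ with
$$H_k(h_{\max})=e^{U_k}H_k(h),\qquad 0\le k\le n .$$
Its determinant is $\det h$, which is flat. By (7) and Lemma 2(2), it is harmonic. The inequality $U\ge u$ is (a).

**(b).** Put $d=U-u\ge0$. Since $U$ is a solution and $u$ is a subsolution,
$$\Delta d_k\le a_k(h')\big(e^{2d_k-d_{k-1}-d_{k+1}}-1\big). \tag{8}$$
On any coordinate disc, the right side is at most $a_k(h')(e^{2d_k}-1)\le Cd_k$ for some constant $C$. By (L3) and connectedness, each $d_k$ is either everywhere positive or identically zero.

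Suppose that $d_k\equiv0$ for some $1\le k\le n-1$. At a point where $a_k(h')>0$, inequality (8) forces $d_{k-1}=d_{k+1}=0$. So these two functions also vanish identically, and by induction $d\equiv0$.

In that case $H_k(h')=H_k(h_{\max})$ for all $k$. Thus $\Phi_{h'}$ carries $h'$ to $h_{\max}$, and $c_k(h')=a_k(h')$ for all $k$. By Lemma 2(1), $\Phi_{h'}$ is an isomorphism of Higgs bundles.

**(c).** Let $h'$ be a maximal harmonic metric on $E^0$ with determinant $\det h$. Then $h'$ and $h_{\max}$ weakly dominate each other, so they have the same $H_k$. If $h'$ is diagonal, this gives $h'=h_{\max}$. In general, (b) shows that $h'=\Phi_{h'}^*h_{\max}$, where $\Phi_{h'}$ is an automorphism of $(E^0,\theta^0)$. By construction it induces the identity on each graded quotient. Conversely, pulling back by any such automorphism preserves harmonicity and every $H_k$, and hence maximality. ∎

## 5. Two complements

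The same argument recovers two other results of [2]. Neither is needed for Theorem 1.

**Essentially positive coefficients** ([2, Proposition 4.4]; for $n=2$, the theorem of Kalka and Yang). *In Proposition 3, the hypothesis of isolated zeros can be replaced by the following: every point lies in a relatively compact domain $\Omega$ with smooth nonempty boundary, such that all $a_k$ are positive on $\partial\Omega$. Moreover, each subsolution $u$ satisfies either $u\equiv U$, or $u_k<U_k$ everywhere for all $k$.*

*Proof.* The hypothesis on zeros was used only to construct the barrier (4). Fix a conformal metric, and write (1) as an equation between functions, with $\Delta$ the Laplace–Beltrami operator. Let $\rho$ solve the linear problem $\Delta\rho=-1$ in $\Omega$, with $\rho=0$ on $\partial\Omega$. It is smooth on $\overline\Omega$ and positive in $\Omega$, so
$$\Delta(-2\log\rho)=2(|\nabla\rho|^2+\rho)\,\rho^{-2}\le B\rho^{-2}$$
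for some constant $B$. With this $\rho$ in (4), the verification of (2) goes through with $Bw_k$ in place of $2w_k$. The dichotomy follows from the argument for (b), which needs only $a_k\not\equiv0$. ∎

**The Fuchsian case** ([2, Theorem 1.3]). *Let $X$ be hyperbolic, and take $L_k=K_X^{(n+1-2k)/2}$ and $\gamma_k=\sqrt{w_k}$. Let $g$ be the metric on $K_X^{-1}$ that lifts to $2(1-|z|^2)^{-2}$ on the unit disc. Then $h_X=\bigoplus_k g^{-(n+1-2k)/2}$ is a maximal harmonic metric.*

*Proof.* Lift to the disc. We have $H_k(h_X)=g^{w_k}$ and $\Delta\log g=g$. So $a_k=c_k=w_kg$, and $h_X$ is harmonic by Lemma 2(2). For $r<1$, the function
$$\psi_r=2\log\frac{1-|z|^2}{r^2-|z|^2}$$
on $\{|z|<r\}$ tends to $+\infty$ at the boundary. It satisfies $\Delta\psi_r=g(r^2e^{\psi_r}-1)<g(e^{\psi_r}-1)$, which is (2). By (3), every subsolution has $u_k\le w_k\psi_r$. Letting $r\to1$ gives $u\le0$. By (7) and Lemma 2(1), $h_X$ is maximal. ∎

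## References

1. L. V. Ahlfors, *An extension of Schwarz's lemma*, Trans. Amer. Math. Soc. 43 (1938), 359–364.
2. S. Dai and Q. Li, *Harmonic metrics of generically regular nilpotent Higgs bundles over non-compact surfaces*, arXiv:2412.14429.
3. D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
4. M. Heins, *On a class of conformal metrics*, Nagoya Math. J. 21 (1962), 1–60.
5. H. Ishii and S. Koike, *Viscosity solutions for monotone systems of second-order elliptic PDEs*, Comm. Partial Differential Equations 16 (1991), 1095–1128.
6. M. Kalka and D. Yang, *On conformal deformation of nonpositive curvature on noncompact surfaces*, Duke Math. J. 72 (1993), 405–430.
7. S. Kobayashi, *Differential Geometry of Complex Vector Bundles*, Princeton University Press, 1987.
8. D. Kraus, *Critical sets of bounded analytic functions, zero sets of Bergman spaces and nonpositive curvature*, arXiv:1110.0275.
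9. D. Kraus and O. Roth, *Conformal metrics*, arXiv:0805.2235.
10. Q. Li and T. Mochizuki, *Complete solutions of Toda equations and cyclic Higgs bundles over non-compact surfaces*, Int. Math. Res. Not. 2025, no. 7, rnaf081; arXiv:2010.05401.
11. N. Miyatake, *Complete solutions and subharmonic functions*, arXiv:2610.23441.
12. D. H. Sattinger, *Monotone methods in nonlinear elliptic and parabolic boundary value problems*, Indiana Univ. Math. J. 21 (1972), 979–1000.
13. C. T. Simpson, *Constructing variations of Hodge structure using Yang–Mills theory and applications to uniformization*, J. Amer. Math. Soc. 1 (1988), 867–918.
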